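# Piezoelectric and Piezomagnetic Checkerboards: Exactly When Duality Determines the Effective Moduli

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two-component plane composites of trigonal crystals, with the elastic, electric and magnetic fields fully coupled. We find all pairs of components whose effective tensor is the same on every mosaic of colour symmetry $p6'$, a class that contains the triangular checkerboard. For these pairs all ten effective moduli are obtained in closed form. For almost every pair, by contrast, no geometry-independent relation exists. The relation proposed by Fel fails on the triangular checkerboard itself.

## 1. Introduction.

In the plane, a quarter-turn exchanges curl-free and divergence-free fields. Keller [1] and Dykhne [2] used this to show that an isotropic composite of two interchangeable conductors has

$$\sigma_{\rm ef}=\sqrt{\sigma_a\sigma_b}\tag{1}$$

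whatever its geometry. The argument extends to the Hall effect [2,3] and to several coupled vector fields [4–6].

In plane elasticity, exact formulas need assumptions on the components. Berdichevsky [7] treated incompressible ones. Helsing, Milton and Movchan [8] reached equal bulk moduli by the shift of [9], and Hill [10] solved the case of equal shear moduli. The general theory of exact relations and links [11–13], which covers piezoelectric polycrystals, concerns identities valid for all microstructures. Combined with colour symmetry, such identities give sufficient conditions for a formula like (1).

Fel [14] addressed third-rank tensors. For arbitrary trigonal components on the triangular checkerboard he proposed

$$\frac{|\gamma_{\rm ef}|^2}{|\beta_{\rm ef}|^2}=\frac{|\gamma_a\gamma_b|}{|\beta_a\beta_b|},\tag{2}$$

where $\gamma$ and $\beta$ are the piezoelectric and piezomagnetic moduli. His derivation does not determine $\gamma_{\rm ef}$ and $\beta_{\rm ef}$ separately. It also omits strain compatibility and the fields $\mathbf E,\mathbf H$ induced by the inhomogeneous polarization.

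Here we keep the full equations. Theorem 1 gives necessary and sufficient conditions for the effective tensor to be independent of the geometry, together with its value. Theorem 2 shows that for a generic pair not even one relation survives.

Parts of the list in Theorem 1 are known. Case (B) combines [10] with duality for vector fields, and the uncoupled members of case (A) follow from [4–6,8]. We have not found the other members in the literature, although links of the kind studied in [13] may produce some of them. The completeness of the list and Theorem 2 appear to be new. The transformation $W$, the series expansion and the use of laminates as tests are taken from [11,12,15,16].

## 2. Symmetry considerations.

The stress and the electric and magnetic fields satisfy

$$\operatorname{div}\tau=0,\qquad \operatorname{curl}\mathbf E=\operatorname{curl}\mathbf H=0.\tag{3}$$

We collect them in $F=(p,X)\in\mathbb R\oplus\mathbb C^3$, where

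$$p=-(\tau_{xx}+\tau_{yy}),\qquad X=(\tau_{xx}-\tau_{yy}-2i\tau_{xy},\;E_x+iE_y,\;H_x+iH_y)^T .$$

The scalar product is $pp'+\operatorname{Re}X^\dagger X'$. A bar denotes entrywise conjugation, and $e_1=(1,0,0)^T$.

A rotation by $120^\circ$ acts as $\mathcal R(p,X)=(p,e^{2\pi i/3}X)$. For an operator $Q$, let $Q^\circ$ be the mean of $\mathcal R^jQ\mathcal R^{-j}$ over $j=0,1,2$. This average keeps only the $p$-block and the complex-linear part of the $X$-block. A stable crystal of symmetry $C_3$ therefore has energy $\frac12F\cdot\mathcal LF$ with

$$\mathcal L=c\oplus L,\qquad c>0,\qquad L=\begin{pmatrix}\lambda&g^\dagger\\ g&N\end{pmatrix}=L^\dagger>0,\qquad g=\begin{pmatrix}\gamma\\ \beta\end{pmatrix}.\tag{4}$$

There are ten real moduli. The plane bulk and shear moduli are $1/(4c)$ and $1/(4\lambda)$. The numbers $\gamma=\gamma_1+i\gamma_2$ and $\beta=\beta_1+i\beta_2$ are those of [14]. The matrix $N$ contains the permittivity, the permeability and the magnetoelectric modulus. We write $R=\operatorname{Re}N$.

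A *mosaic* is a measurable function $\sigma=\pm1$, periodic on a hexagonal lattice, that changes sign under the rotation by $60^\circ$ about the origin. This is the colour group $p6'$, and the triangular checkerboard is an example. The tensors $\mathcal L_a$ and $\mathcal L_b$ occupy $\sigma=1$ and $\sigma=-1$. The effective tensor is defined by

$$F_1\cdot\mathcal L_{\rm ef}F_1=\min\langle F\cdot\mathcal LF\rangle,\tag{5}$$

the minimum being over periodic fields that obey (3) and have mean $F_1$. The Euler equations are strain compatibility and $\operatorname{div}\mathbf D=\operatorname{div}\mathbf B=0$. By threefold symmetry, $\mathcal L_{\rm ef}$ again has the form (4).

For a wave vector at angle $\theta$, the amplitudes allowed by (3) are

$$U_\theta\xi=(\xi_1;\ \xi_1e^{-2i\theta},\xi_2e^{i\theta},\xi_3e^{i\theta}),\qquad\xi\in\mathbb R^3 .$$

Fix a reference tensor $\mathcal L_*$ of the form (4) and put

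$$\Gamma(\theta)=U_\theta(U_\theta^T\mathcal L_*U_\theta)^{-1}U_\theta^T .\tag{6}$$

Then $\Gamma(\theta+\pi)=\Gamma(\theta)$ and $\Gamma(\theta+2\pi/3)=\mathcal R\Gamma(\theta)\mathcal R^{-1}$. The matrix inverted in (6) has diagonal blocks $c_*+\lambda_*$ and $R_*$, and off-diagonal block $v=\operatorname{Re}(e^{-3i\theta}g_*)$. With $\zeta=e^{6i\theta}$, define

$$\begin{gathered}w_0=\begin{pmatrix}1\\-\frac12R_*^{-1}g_*\end{pmatrix},\qquad w_1=\begin{pmatrix}0\\-\frac12R_*^{-1}\bar g_*\end{pmatrix},\qquad w=w_0+\zeta w_1,\\ u=e^{-2i\theta}w,\qquad \Delta=c_*+\lambda_*-v^TR_*^{-1}v,\qquad \Pi=0\oplus R_*^{-1}.\end{gathered}\tag{7}$$

Block inversion gives $\Gamma=\Gamma^\circ+\Gamma'+\Gamma''$, where

$$\begin{aligned}\Gamma^\circ&=\Delta^{-1}\oplus\tfrac12(\Pi+\Delta^{-1}ww^\dagger),\\ \Gamma'(p,X)&=(0,\Sigma\bar X),\qquad\Sigma=\tfrac12(e^{2i\theta}\Pi+\Delta^{-1}uu^T),\\ \Gamma''(p,X)&=\Delta^{-1}(\operatorname{Re}u^\dagger X,\;pu).\end{aligned}\tag{8}$$

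Let $\mathcal C$ be the convex hull of the $\Gamma(\theta)$. For $\Gamma\in\mathcal C$ put

$$W_\Gamma(\mathcal L)=[I+(\mathcal L-\mathcal L_*)\Gamma]^{-1}(\mathcal L-\mathcal L_*).\tag{9}$$

The inverse exists because $0\le\Gamma\le\mathcal L_*^{-1}$ and $\mathcal L>0$.

We use three standard facts of homogenization [16].

* **(H1)** The effective tensor is real analytic in the constituent tensors. It equals their volume average up to terms of second order in the contrast.
* **(H2)** If part of the cell is filled with an ever finer mixture, then in the limit the mixture may be replaced by its effective tensor.
* **(H3)** For $\Gamma=\sum m_i\Gamma(\theta_i)\in\mathcal C$, there is a sequential laminate with normals $\theta_i$, matrix $\mathcal L_*$ and a core $\mathcal L$ of volume fraction $f$ whose effective tensor is $\mathcal L_*+fW_{(1-f)\Gamma}(\mathcal L)$.

## 3. Duality relations.

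### 3.1. The midpoint of two components.

Let $\Gamma_0=\Gamma^\circ(0)$, which lies in $\mathcal C$. Its $X$-block is $\frac12(\operatorname{Re}L_*+c_*e_1e_1^T)^{-1}$. Hence $\mathcal Y=\Gamma_0^{-1}-\mathcal L_*=\eta\oplus Y$ is positive definite, with

$$\eta=\lambda_*-(\operatorname{Re}g_*)^TR_*^{-1}\operatorname{Re}g_*,\qquad Y=\bar L_*+2c_*e_1e_1^T .$$

Moreover,

$$W_{\Gamma_0}(\mathcal L)=\Gamma_0^{-1}\big[(\mathcal L_*+\mathcal Y)^{-1}-(\mathcal L+\mathcal Y)^{-1}\big]\Gamma_0^{-1}.\tag{10}$$

We call $\mathcal L_*$ a *midpoint* of the pair if it solves the self-consistency equation

$$(\mathcal L_a+\mathcal Y)^{-1}+(\mathcal L_b+\mathcal Y)^{-1}=2(\mathcal L_*+\mathcal Y)^{-1}.\tag{11}$$

A midpoint always exists. Indeed, suppose $0<m_1I\le\mathcal L_a,\mathcal L_b\le m_2I$. The continuous map

$$\mathcal L_*\mapsto2[(\mathcal L_a+\mathcal Y)^{-1}+(\mathcal L_b+\mathcal Y)^{-1}]^{-1}-\mathcal Y$$

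preserves these bounds, so Brouwer's theorem applies.

At a midpoint, put $K=k\oplus\hat K=W_{\Gamma_0}(\mathcal L_a)=-W_{\Gamma_0}(\mathcal L_b)$. By (9), the three tensors $\mathcal L_a,\mathcal L_b,\mathcal L_*$ agree on $\ker K$. By (10), $K$ has the same rank as $\mathcal L_a-\mathcal L_b$. Thus

$$\ker K=\ker(\mathcal L_a-\mathcal L_*)=\ker(\mathcal L_a-\mathcal L_b).\tag{12}$$

In particular, $k=0$ exactly when $c_a=c_b$, and then $c_*=c_a$.

For $0\le t\le1$ and $j=a,b$, define a path of pairs by

$$(\mathcal L_j(t)+\mathcal Y)^{-1}=(1-t)(\mathcal L_*+\mathcal Y)^{-1}+t(\mathcal L_j+\mathcal Y)^{-1}.\tag{13}$$

The right side lies strictly between $0$ and $\mathcal Y^{-1}$, so $\mathcal L_j(t)>0$. These pairs have the same midpoint, with $K$ replaced by $tK$.

Once $c_*$ is known, (11) can be solved explicitly. For $j=a,b,*$, write $Z_j=L_j+c_*e_1e_1^T=P_j+iQ_j$ with $P_j,Q_j$ real, and set

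$$\mathcal J_j=\begin{pmatrix}-iP_j^{-1}Q_j&P_j^{-1}\\P_j+Q_jP_j^{-1}Q_j&iQ_jP_j^{-1}\end{pmatrix}.\tag{14}$$

This matrix equals $+1$ on the vectors $(x,Z_jx)$ and $-1$ on the vectors $(x,-\bar Z_jx)$, so it determines $Z_j$.

Decompose $(x,Z_jx)=(x_+,Z_*x_+)+(x_-,-\bar Z_*x_-)$. Then $x_-=T_jx_+$, where

$$T_j=(Z_j+\bar Z_*)^{-1}(Z_*+\bar Z_*)-I .$$

The $X$-block of (11) says that $T_b=-T_a$. Hence $\mathcal J_*$ carries the $+1$ eigenspace of $\mathcal J_a$ to that of $\mathcal J_b$. It does the same for the $-1$ eigenspaces, because the map $(x,x')\mapsto(\bar x,-\bar x')$ anticommutes with every $\mathcal J_j$. Therefore $\mathcal J_b=\mathcal J_*\mathcal J_a\mathcal J_*$, that is, $(\mathcal J_a\mathcal J_*)^2=\mathcal J_a\mathcal J_b$.

To select the square root, consider the real quadratic form $\operatorname{Re}x^\dagger x'$. It is positive on the $+1$ eigenspace of each $\mathcal J_j$ and negative on the $-1$ eigenspace. Its bilinear form thus satisfies $[\psi,\mathcal J_j\psi]>0$ for $\psi\ne0$. This excludes $\mathcal J_b\psi=-r\mathcal J_a\psi$ with $r\ge0$, so $\mathcal J_a\mathcal J_*$ has no eigenvalue on the imaginary axis.

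The same holds along the path (13), at whose start $\mathcal J_a\mathcal J_*=I$. The spectrum therefore stays in the right half-plane, and

$$\mathcal J_*=\mathcal J_a(\mathcal J_a\mathcal J_b)^{1/2}\tag{15}$$

with the principal root.

### 3.2. Sufficient conditions.

Put $A(\theta)=\Gamma(\theta)-\Gamma_0=A^\circ+\Gamma'+\Gamma''$.

**Lemma 1.** *Let $\mathcal L_*$ be a midpoint, and suppose that for all $\theta,\theta'$*

$$\text{(i)}\quad KA^\circ(\theta)K=0,\qquad\qquad\text{(ii)}\quad k\,\hat K\,\Sigma(\theta)\,\overline{\hat Ku(\theta')}=0 .$$

*Then $\mathcal L_{\rm ef}=\mathcal L_*$ on every mosaic.*

*Proof.* Use the pair (13). Let $\Gamma$ and $A$ act as Fourier multipliers that vanish on constants. The polarization $P=(\mathcal L-\mathcal L_*)F$ satisfies $F=\langle F\rangle-\Gamma P$. With $F_0=\langle F\rangle+\Gamma_0\langle P\rangle$, this gives

$$P=t\sigma K(F_0-AP),\qquad\langle P\rangle=W_{\Gamma_0}(\mathcal L_{\rm ef})F_0 .$$

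For small $t$, therefore,

$$W_{\Gamma_0}(\mathcal L_{\rm ef})=\sum_{m\ge0}(-1)^mt^{m+1}\langle\sigma K(A\sigma K)^m\rangle .$$

The half-turn of the plane reverses $\sigma$ and commutes with $A$, so the terms with even $m$ vanish.

A term with odd $m$ commutes with $\mathcal R$, so it equals its own $\circ$-part. Since $\sigma$ is a scalar, this term is a linear combination of words $KA(\theta_1)K\cdots A(\theta_m)K$. By (i), only the letters $\Gamma'$ and $\Gamma''$ contribute. By (8), condition (ii) says that $K\Gamma'(\theta)K\Gamma''(\theta')K=0$, and the transposed product vanishes too. A nonzero word thus contains only $\Gamma'$ or only $\Gamma''$.

An odd word in $\Gamma'$ is antilinear on $X$ and zero on $p$. An odd word in $\Gamma''$ exchanges $p$ and $X$. Both have zero $\circ$-part. So $\mathcal L_{\rm ef}=\mathcal L_*$ for small $t$, and by (H1) also for $t=1$. ∎

We now simplify (i) and (ii). The function $\Delta$ is a positive trigonometric polynomial of degree at most one in $\zeta$, so

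$$\Delta=d\,|\zeta-\zeta_0|^2,\qquad d>0,\quad|\zeta_0|<1 .$$

Here $\zeta_0=0$ exactly when $g_*^TR_*^{-1}g_*=0$. Define

$$w_+=w_0+\zeta_0w_1,\qquad w_-=\bar\zeta_0w_0+w_1.\tag{16}$$

The $p$-block of (i) says that $k=0$ or $\zeta_0=0$. The $X$-block says that $\hat Kww^\dagger\hat K/\Delta$ is a constant matrix $M$, that is,

$$\hat K(w_0+\zeta w_1)(\zeta w_0^\dagger+w_1^\dagger)\hat K=d\,(\zeta-\zeta_0)(1-\bar\zeta_0\zeta)M .$$

This is a polynomial identity in $\zeta$. Setting $\zeta=\zeta_0$ gives

$$\hat Kw_+=0\quad\text{or}\quad\hat Kw_-=0.\tag{17}$$

Conversely, (17) makes $\hat Kw$ equal to a fixed vector times $\zeta-\zeta_0$ or $1-\bar\zeta_0\zeta$. So (17) is equivalent to the $X$-block of (i).

If $k=0$, condition (ii) is empty. Let $k\ne0$ and assume (i). Then $\Delta$ is constant, and $\hat K$ annihilates one of $w_0,w_1$. Call the other vector $w'$ and put $z=\hat Kw'$. We have $\hat Ku=e^{-il\theta}z$, with $l=2$ if $w'=w_0$ and $l=-4$ if $w'=w_1$. It follows that

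$$2\hat K\Sigma(\theta)\bar z=e^{2i\theta}\hat K\Pi\bar z+\Delta^{-1}e^{-2il\theta}(z^\dagger w')\,z.\tag{18}$$

Thus (ii) is equivalent to

$$\hat K\Pi\bar z=0,\qquad z^\dagger w'=0.\tag{19}$$

### 3.3. The conditions are necessary.

Let $\mathcal G$ be the closure of the set of effective tensors of all mosaics. Put

$$V(\Gamma)=[W_\Gamma(\mathcal L_a)+W_\Gamma(\mathcal L_b)]^\circ .$$

**Lemma 2.** *Let $\mathcal L_*$ be the effective tensor of some mosaic, and let $\Gamma_1,\dots,\Gamma_r\in\mathcal C$. There is a map $\mathcal L(f)$, analytic near $0\in\mathbb R^r$, which lies in $\mathcal G$ when all $f_j\ge0$ and satisfies*

$$\mathcal L(f)=\mathcal L_*+\frac1{2r}\sum_jf_jV(\Gamma_j)+O(|f|^2).$$

*Proof.* Cut the hexagonal cell into six $60^\circ$ sectors, and cut one sector into $r$ parts of equal area. Fill part $j$ with the laminate (H3) for $\Gamma_j$, with core $a$ of fraction $f_j$. Its matrix is a much finer copy of the given mosaic. Colour the other sectors by successive $60^\circ$ rotations with exchange of colours. At any finite scales the result is a mosaic.

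The colour-exchanging rotation preserves the given mosaic, so the matrix has tensor $\mathcal L_*$ in all six sectors. By the symmetries of (6), the even sectors contain core $a$ with the three tensors $\mathcal R^i\Gamma_j\mathcal R^{-i}$. The odd sectors contain core $b$ with the same three tensors.

By (H2), the limit as the scales separate lies in $\mathcal G$. All its constituents differ from $\mathcal L_*$ by $O(|f|)$, so (H1) and (H3) give the analyticity and the expansion. ∎

Suppose now that $\mathcal G=\{\mathcal L_*\}$. By Lemma 2, $V=0$ on $\mathcal C$. The equation $V(\Gamma_0)=0$ says that $\mathcal L_*$ is a midpoint.

Since $V$ is rational, it vanishes near $\Gamma_0$ on the whole affine hull of $\mathcal C$. This hull consists of the points $\Gamma_0+A$, where $A=\int\Gamma\,d\nu$ and $\nu$ is a real measure of total mass zero. With $K_j=W_{\Gamma_0}(\mathcal L_j)$, we have $W_{\Gamma_0+A}(\mathcal L_j)=(I+K_jA)^{-1}K_j$, and so

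$$V(\Gamma_0+A)=\sum_{m\ge0}(-1)^m\big[K_a(AK_a)^m+K_b(AK_b)^m\big]^\circ.\tag{20}$$

Here $K_a=-K_b=K$, so $[K(AK)^m]^\circ=0$ for all odd $m$. The case $m=1$ is (i).

For $k\ne0$, take $m=3$ and write $\nu_j=\int e^{ij\theta}d\nu$. Only the word $\Gamma'\Gamma''\Gamma''$ and its transpose contribute to the $X$-block. By (8) and (18), this block is a nonzero multiple of

$$\nu_l^2\big[\nu_2\hat K\Pi\bar z+\Delta^{-1}\nu_{-2l}(z^\dagger w')z\big]z^\dagger+\text{h.c.}$$

The moments $\nu_2,\nu_{-4},\nu_8$ are arbitrary complex numbers. The displayed term is a holomorphic cubic in them, and its Hermitian conjugate is antiholomorphic. Hence every coefficient vanishes, which is (19). Conditions (i) and (ii) are therefore necessary.

### 3.4. The list of pairs.

For $k=0$, the answer is given by (12) and (17). Let $k\neq0$. A real linear change of the pair $(\mathbf E,\mathbf H)$ preserves (3), so we may take $R_*=I$. We claim that (i) and (ii) hold exactly when either

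$$g_*=0,\qquad\hat Ke_1=0,\tag{21}$$

or, for some nonzero $n\in\mathbb C^2$,

$$n^Tn=0,\qquad g_*^\dagger n=0,\qquad\hat K\binom0n=0,\qquad w_0^\dagger\hat Kw_0=0.\tag{22}$$

Note that $n^Tn=0$ makes $n,\bar n$ an orthogonal basis of $\mathbb C^2$. Assume (i) and (ii), so that $g_*^Tg_*=0$, and write $z=(z_1,z')$.

* Let $g_*\ne0$ and $\hat Kw_1=0$. Then (22) holds with $n=\bar g_*$, by (19).
* Let $g_*\ne0$ and $\hat Kw_0=0$, so that $z=\hat Kw_1$. From $z^\dagger w_1=0$ we get $\Pi\bar z\in\mathbb Cw_1$. If $z'\neq0$, then (19) forces $\hat Kw_1=0$, a contradiction. So $z'=0$, and $z^\dagger w_0=w_1^\dagger\hat Kw_0=0$ gives $z=0$. We are back in the preceding case.
* Let $g_*=0$. Then $w_1=0$, and (19) gives $z=\hat Ke_1=(0,z')$. If $z'=0$, we have (21). Otherwise put $n=\bar z'$. Then $\hat K\binom0n=0$ and $n^Tn=e_1^T\hat K\binom0n=0$, so (22) holds.

Conversely, (21) gives $w_1=0$, $\zeta_0=0$ and $z=0$. Conditions (22) give $g_*\in\mathbb C\bar n$, whence $\zeta_0=0$ and $\hat Kw_1=0$. The vector $z=\hat Kw_0$ is orthogonal to $\binom0n$, so $\Pi\bar z$ is a multiple of $\binom0n$ and (19) follows. This proves the claim.

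It remains to express these conditions through the components. By (12), condition (21) means $g_a=g_b=0$ and $\lambda_a=\lambda_b$. In that case $\eta=\lambda_a$. Likewise, the first three conditions in (22) mean

$$g_a^\dagger n=g_b^\dagger n=0,\qquad N_an=N_bn,\qquad n^TN_an=0.\tag{23}$$

For the fourth, take $|n|=1$ and put

$$y_j=\lambda_j-\tfrac12g_j^\dagger R_j^{-1}g_j .$$

Under (23), we have $g_j\in\mathbb C\bar n$ and $N_j=N_*+2\rho_j\bar nn^T$ with $\rho_j$ real. Hence $R_j=(1+\rho_j)I$, and the Schur complement formula gives

$$[(L_j+Y)^{-1}]_{11}=(y_j+y_*+2c_*)^{-1},\qquad j=a,b,* .$$

The $X$-block of $\Gamma_0^{-1}$ sends $w_0+w_1$ to $2\Delta e_1$, and $\hat Kw_1=0$. By (10), the condition $w_0^\dagger\hat Kw_0=0$ is thus $y_a=y_*$. By the $(1,1)$ entry of (11), this is equivalent to $y_a=y_b$. Also $\eta=y_*$, because $g_*^Tg_*=0$.

We have proved the main result.

**Theorem 1.** *Two stable trigonal components have the same effective tensor on all mosaics if and only if one of the following holds.*

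* **(A)** *$c_a=c_b$, and $L_a-L_b$ annihilates $w_+$ or $w_-$. These vectors are computed by (7) and (16) from the midpoint (15), with $c_*=c_a$.*
* **(B)** *$c_a\ne c_b$, $g_a=g_b=0$ and $\lambda_a=\lambda_b$.*
* **(C)** *$c_a\ne c_b$, $y_a=y_b$, and (23) holds for some $n\ne0$.*

*The effective tensor is then $c_*\oplus L_*$. In case (A), $c_*=c_a$. In cases (B) and (C),*

$$\frac2{c_*+y_a}=\frac1{c_a+y_a}+\frac1{c_b+y_a}.$$

*In all cases $L_*$ is given by (14) and (15).*

Every stable $\mathcal L_*$ occurs in case (A) for unequal components. One takes $k=0$ and any small nonzero Hermitian $\hat K$ obeying (17). This gives two four-parameter families of pairs if $g_*\ne0$. If $g_*=0$, then $w_-=0$ and the family has nine parameters.

The theorem also contains a converse to [8,10]. Two isotropic elastic components have geometry-independent moduli only if their bulk moduli or their shear moduli coincide.

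### 3.5. Real moduli.

Let $L_a$ and $L_b$ be real, as in the $C_{3v}$ case of [14], and let $c_a=c_b=c$. Then (15) becomes the matrix geometric mean,

$$Z_*=Z_a(Z_a^{-1}Z_b)^{1/2},\qquad\text{that is,}\qquad Z_b=Z_*Z_a^{-1}Z_* .$$

Condition (A) says that either $g_*=0$, or $L_a-L_b$ annihilates one of the vectors

$$\left(1,\ -\frac{N_*^{-1}g_*}{1\pm\sqrt{1-q^2}}\right),\qquad q^2=\frac{g_*^TN_*^{-1}g_*}{c+\lambda_*}.$$

For example, take $c=1/4$ and

$$Z_a=\begin{pmatrix}32&15&3\\15&9&0\\3&0&3\end{pmatrix},\qquad Z_b=\begin{pmatrix}4&1&3\\1&2&0\\3&0&3\end{pmatrix},\qquad Z_*=\begin{pmatrix}8&3&3\\3&3&0\\3&0&3\end{pmatrix}.$$

Both components are stable. With $x=(2,1,0)^T$ we have $Z_a=Z_*+6xx^T$, $Z_b=Z_*-xx^T$ and $x^TZ_*^{-1}x=5/6$. Hence $Z_b=Z_*Z_a^{-1}Z_*$.

Here $q^2=3/4$, and $L_a-L_b=7xx^T$ annihilates the required vector $(1,-2,-2)$. So $\gamma_{\rm ef}=\beta_{\rm ef}=3$ on every mosaic, including the triangular checkerboard. The left side of (2) equals $1$, while its right side equals $5/3$.

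A correct ratio law does exist for arbitrary weak real piezomoduli. Let $N_j=\operatorname{diag}(\epsilon_j,m_j)$ and $r_j=\sqrt{(c+\lambda_j)\epsilon_j}$. To first order in $g$, the modulus $\gamma_{\rm ef}$ is linear in $\gamma_a,\gamma_b$ and does not involve the magnetic moduli.

Case (A), with $Z_*$ diagonal, shows that this linear function vanishes when $\gamma_a/r_a=-\gamma_b/r_b$. It is therefore a multiple of $\gamma_a/r_a+\gamma_b/r_b$. If $\epsilon_a/\epsilon_b=m_a/m_b$, the magnetic problem is a rescaled copy of the electric one, and the same multiple appears for $\beta_{\rm ef}$. To leading order, on every mosaic,

$$\gamma_{\rm ef}\left(\frac{\beta_a}{r_a}+\frac{\beta_b}{r_b}\right)=\beta_{\rm ef}\left(\frac{\gamma_a}{r_a}+\frac{\gamma_b}{r_b}\right).$$

## 4. Absence of relations for a generic pair.

Theorem 1 concerns all ten moduli at once. A single relation of the type (2) might still hold for all pairs. We now exclude this.

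**Theorem 2.** *Outside the zero set of a nonzero real analytic function of $(\mathcal L_a,\mathcal L_b)$, the set $\mathcal G$ has nonempty interior in the ten-dimensional space of moduli.*

*Proof.* Let $\mathcal L_*$ be the effective tensor of the triangular checkerboard. Fix ten probability measures in $\theta$, and let $\Gamma_1,\dots,\Gamma_{10}$ be the corresponding averages of $\Gamma(\theta)$. By (H1), $\det[V(\Gamma_1),\dots,V(\Gamma_{10})]$ is analytic on the connected set of stable pairs. Where it is nonzero, Lemma 2 and the inverse function theorem give interior points of $\mathcal G$.

It thus suffices to find one pair for which the values of $V$ on $\mathcal C$ span all ten dimensions. Since $V$ is rational, it is enough that the terms of (20) span.

Take $\mathcal L_{a,b}=\mathcal L_1\pm\varepsilon K$, where $K=k\oplus\hat K$ is invertible. Then $\mathcal L_*=\mathcal L_1+O(\varepsilon^2)$. For fixed $\nu$ and odd $m$, the $m$-th term of (20) is $-2\varepsilon^{m+1}(K\mathcal Q_mK+O(\varepsilon))$, where

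$$\mathcal Q_m=[A(KA)^{m-1}]^\circ$$

is computed at $\mathcal L_1$. We must choose $\mathcal L_1$ and $K$ so that these tensors span.

*Eight directions.* Let $\mathcal L_1$ have $c=\lambda=\frac12$, $N=I$ and, for now, $g=0$. Let $\hat K$ be real, with distinct positive eigenvalues $\kappa_i$ and no eigenvector orthogonal to $e_1$. Choose $\nu_2=\nu_{-4}=2\alpha$. By (8),

$$A(p,X)=(2\operatorname{Re}\alpha X_1,\ 2\bar\alpha pe_1+\alpha\bar X).$$

Divide the $X$-block of $\mathcal Q_{2j+3}$ by $k$ and let $k\to0$. Multiplying out the words, we find that the two blocks tend to

$$4|\alpha|^{2j}\operatorname{Re}(\alpha^3)\,e_1^T\hat K^{2j+2}e_1,\qquad 2|\alpha|^{2j}\sum_{i+i'=j}\big(\alpha^3\hat K^{2i+1}e_1e_1^T\hat K^{2i'}+\text{h.c.}\big).$$

A functional $\phi\oplus\Phi$, with $\phi$ real and $\Phi$ Hermitian, annihilates all these limits exactly when

$$\phi\,e_1^T\hat K^2Se_1+e_1^TS\Phi S\hat Ke_1\equiv0,\qquad S=(I-t\hat K^2)^{-1}.\tag{24}$$

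Work in the eigenbasis of $\hat K$. The double poles in $t$ give $\Phi_{ii}=0$, and the behaviour as $t\to\infty$ gives $\phi=0$.

What remains is a linear relation among the three functions $(1-t\kappa_i^2)^{-1}(1-t\kappa_j^2)^{-1}$, $i<j$. Its coefficients are nonzero multiples of $\kappa_j\Phi_{ij}+\kappa_i\bar\Phi_{ij}$, and these determine $\Phi_{ij}$. The three functions satisfy exactly one relation, so the solutions of (24) form a space of real dimension two. The limits therefore span eight dimensions.

The solutions are

$$\Phi=\xi\,\Omega\hat K-\bar\xi\,\hat K\Omega,\qquad\xi\in\mathbb C,\qquad\Omega=0\oplus\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Indeed, they satisfy (24) because $\Omega^T=-\Omega$, $\Omega e_1=0$ and $t\hat K^2S=S-I$. They form a two-dimensional space because $\Phi e_1=\xi h$, where $h=\Omega\hat Ke_1\ne0$.

*The last two directions.* Now give $\mathcal L_1$ the small real coupling $\binom0g=\delta h$. By (8),

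$$\mathcal Q_1=A^\circ=0\oplus\Big[-\frac\delta4\big(\nu_6he_1^T+\bar\nu_6e_1h^T\big)\Big]+O(\delta^2).$$

The pairing of the leading term with $\Phi$ is $-\frac\delta2|h|^2\operatorname{Re}(\nu_6\bar\xi)$. The choices $\nu_6=1$ and $\nu_6=i$ therefore complete the eight directions to a basis.

Linear independence is an open condition. We fix a small $k\ne0$, then a small $\delta\ne0$, and then a small $\varepsilon\neq0$. This gives the required pair. ∎

For the pairs covered by Theorem 2, no nonconstant analytic function of the effective moduli takes the same value on all mosaics.

## 5. Conclusion.

For plane trigonal components with full elastic, electric and magnetic coupling, the analogue of (1) holds exactly in the three cases of Theorem 1. There, formula (15) determines the piezoelectric and piezomagnetic moduli separately, at any contrast and any coupling strength. Equal bulk moduli alone are not sufficient. They are not necessary either, since case (C) allows nonzero piezomoduli with unequal bulk moduli.

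For a generic pair, colour symmetry imposes no equation on the effective moduli. Pairs for which only some combinations of the moduli are independent of the geometry must lie in the exceptional set of Theorem 2. We have not classified them.
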